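\documentclass[a4paper,USenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Exact Trade-offs between Consistency, Robustness, and Smoothness for Non-Clairvoyant Scheduling}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Exact Trade-offs for Non-Clairvoyant Scheduling}
\authorrunning{Claude}
\Copyright{Claude}

\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}
\maketitle

\begin{abstract}
We consider non-clairvoyant scheduling with predictions, where $n$ jobs of unknown length are scheduled to minimize the total completion time with the help of untrusted predictions of their lengths or their order. We show that the design of an optimal algorithm reduces, without any loss, to instances of equal jobs. Our main result is the exact deterministic trade-off between consistency and robustness for every $n$, in closed form. This settles a problem left open by Wei and Zhang. The trade-off was known for two jobs and in the worst case over $n$, but for general $n$ only within a factor of $3/2$. One simple rule that uses only the predicted order attains it for all $n$. In the worst case over $n$, the same rule also has the best possible linear dependence on the prediction error, which yields the complete three-way trade-off. The worst-case trade-off between consistency and robustness is unchanged on identical parallel machines and, for robustness at least $4$, for weighted jobs.
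\end{abstract}

\section{Introduction}
This paper concerns scheduling \emph{with predictions}. The scheduler does not know how long its jobs are, but it receives advice that may be wrong. Following the advice is optimal if the advice is correct and can be very costly otherwise. Sharing the machine is safe but gains nothing from good advice. The problem is one of the first examples of learning-augmented algorithms~\cite{PSK18}, and the question of its best trade-off goes back to Wei and Zhang~\cite{WZ20}. We answer this question for deterministic algorithms and every number of jobs.

\subsection{Problem Definition}\label{sec:problem}
There are $n$ jobs, all available at time $0$, and $m\le n$ identical machines. Unless stated otherwise, $m=1$. Job $j$ has a processing time $p_j>0$, which becomes known only when the job completes. A preemptive schedule assigns to the unfinished jobs rates in $[0,1]$ that sum to at most $m$. The objective is the sum of the completion times $C_j$. We write $\ALG$ for the cost of an algorithm and $\OPT=\OPT(p)$ for the clairvoyant optimum. All algorithms in this paper are deterministic.

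The algorithm receives \emph{predicted processing times} $0<y_1\le\dots\le y_n$. It is \emph{$R$-robust} if $\ALG\le R\cdot\OPT$ for all $p$ and $y$, and \emph{$C$-consistent} if $\ALG\le C\cdot\OPT$ whenever $p=y$. In the weaker model of a \emph{predicted order}, the algorithm sees only the numbering of the jobs, and consistency is required whenever $p_1\le\dots\le p_n$. Lower bounds for the first model hold for the second.

In both models, we use the prediction error of Lindermayr and Megow~\cite{LM22},
\[
\eta=\sum_{i<j}(p_i-p_j)^+ .
\]
On one machine, running the jobs in the predicted order costs $\OPT+\eta$. Moreover, $\eta\le(n-1)\lVert p-y\rVert_1$. In a guarantee $\ALG\le C\cdot\OPT+\gamma\eta$, we call $\gamma$ the \emph{smoothness}.

\subsection{Preliminaries and Related Work}
Scheduling the shortest jobs first is optimal, and preemption does not improve the optimum~\cite{CMM67,McN59}. With $p_{[1]}\ge\dots\ge p_{[n]}$ and $\Omega(\ell):=\sum_{j=1}^{\ell}\lceil j/m\rceil$, we have
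\begin{equation}\label{eq:opt}
\OPT(p)=\sum_{j=1}^n\Big\lceil\frac jm\Big\rceil p_{[j]}=\int_0^\infty\Omega\big(|\{j:p_j>h\}|\big)\,dh .
\end{equation}
We use this formula for all non-negative vectors. The sum is the minimum over all assignments of the coefficients to the jobs. Thus $\OPT$ is concave and positively homogeneous, and hence superadditive. The difference $\Omega(\ell)-\ell(\ell+m)/(2m)$ is non-negative and depends only on $\ell\bmod m$.

Without predictions, \emph{Round Robin} is $2n/(n+m)$-competitive~\cite{MPT94}. Indeed, while the common elapsed time of $\ell$ unfinished jobs grows by $dh$, it pays $\ell\max\{1,\ell/m\}\,dh\le\frac{2n}{n+m}\Omega(\ell)\,dh$. On one machine, no algorithm has a ratio below $2n/(n+1)$~\cite{MPT94}.

Purohit, Svitkina, and Kumar~\cite{PSK18} share the machine between Round Robin and the predicted order. For order predictions, such time sharing gives $\ALG\le\min\{(\OPT+\eta)/(1-\lambda),\,2\,\OPT/\lambda\}$ for $\lambda\in(0,1)$, with extensions to weights and several machines~\cite{LM22}. Benomar, Cosson, Lindermayr, and Schl\"oter~\cite{BCLS25} obtain consistency $1+\lambda$ with robustness $1+1/\lambda$. Another error measure is studied in~\cite{IKMP21}.

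Wei and Zhang~\cite{WZ20} prove a lower bound for every $n$ and match it for $n=2$. Two recent papers are closest to ours. Li, Christianson, and Li~\cite{LCL26} show that the bound of~\cite{WZ20} is not tight for $n\ge5$. For each $n$, they give an implicitly defined lower bound and an algorithm whose robustness is within a factor of $3/2$ of it. Numerically, their bounds agree for $n\le4$ and differ by a factor of up to about $1.094$ for larger $n$. They also show how to tolerate small errors at the price of a larger robustness. Benomar and Perchet~\cite{BP26} determine the trade-off on one machine in the worst case over $n$. For $R>2$ and both kinds of predictions, the optimal consistency is
\begin{equation}\label{eq:cinf}
c_\infty(R):=R-R\left(\frac{(R-2)(R+1)}{R^2}\right)^{R/(R+2)} .
\end{equation}
The corresponding lower bound also appears in~\cite{LCL26}. Randomization improves on this curve~\cite{BP26}. For other online problems, algorithms with an optimal trade-off can be \emph{brittle}, meaning that an arbitrarily small error already causes their worst-case ratio~\cite{EADL24}.

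Our method comes from scheduling with testing. Extending an argument of D\"urr, Erlebach, Megow, and Mei{\ss}ner~\cite{DEMM20}, Buld~\cite{Buld26} shifts groups of equal operation times, along which the cost of an index rule is affine and the optimum is concave. The ratio is largest at an endpoint, so a worst-case instance has a single non-zero priority value. Affine cost and a concave optimum are also used in~\cite{LCL26}, there to bound the robustness of one particular algorithm.

\subsection{Contributions}
We make three contributions.

First, we turn the instance reduction of~\cite{Buld26} from a tool for analyzing a given algorithm into a tool for constructing an optimal one. Robustness becomes a concave constraint on a single schedule, and equal predictions turn out to be the hardest ones for every $n$ and $m$.

Second, we determine the optimal consistency $c_n(R)$ for every $n$ and every feasible $R$ (Theorem~\ref{thm:main}). This closes the gap in~\cite{LCL26,WZ20}. The adversary in our lower bound is in essence that of~\cite{LCL26}; the new part is the matching algorithm. We also show that $c_\infty(R)$ is the optimal consistency, in the worst case over $n$, on any number of identical machines (Theorem~\ref{thm:machines}).

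Third, we show that one rule attains $c_n(R)$ for all $n$ from the predicted order alone (Theorem~\ref{thm:order}). For $R>2$, this rule satisfies
\[
\ALG\le\min\Big\{R\cdot\OPT,\ c_\infty(R)\cdot\OPT+\frac{R-c_\infty(R)}{R-2}\,\eta\Big\}
\]
(Theorem~\ref{thm:smooth}), and for $R\ge4$ the same holds with job weights. The constant $c_\infty(R)$ for unit weights and $\eta=0$ is the result of~\cite{BP26}. To our knowledge, the error term and the weighted case are new. The coefficient of $\eta$ is optimal, and we obtain all achievable triples $(C,R,\gamma)$ (Theorem~\ref{thm:three}).

\subsection{Outline of the Paper}
Section~\ref{sec:reduction} develops the reduction. Section~\ref{sec:sizes} applies it to predicted processing times and proves the main theorem. Section~\ref{sec:order} treats predicted orders, prediction errors, and weights. Section~\ref{sec:conclusion} lists what remains open. Two calculations are deferred to the appendix.

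\section{A Robustness-Preserving Instance-Reduction Method}\label{sec:reduction}
In this section, $m$ is arbitrary. The method has three steps.
\begin{quote}
\begin{description}
\item[1. Removing the Adversary] We replace robustness by a condition on the one schedule that the algorithm produces when the predictions are correct.
\item[2. Passing to Extreme Instances] We write the predictions as a sum of vectors with a single non-zero value. The cost is linear under this decomposition, and the condition is concave.
\item[3. Solving the Case of Equal Jobs] We optimize over all schedules for unit jobs.
\end{description}
\end{quote}

For a schedule, let $e(t)$ be the vector of the amounts of work done on the jobs by time $t$. Let $A(t):=\sum_j\min\{C_j,t\}$ be the cost accumulated by then. It grows at a rate equal to the number of unfinished jobs. We call the schedule \emph{$R$-safe} if
\begin{equation}\label{eq:safe}
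A(t)\le R\cdot\OPT(e(t))\qquad\text{for all }t\ge0 .
\end{equation}
The first part of the next lemma is the standard adversary argument~\cite{LCL26,MPT94,WZ20}. The second part shows that no other adversary needs to be considered.

\begin{lemma}\label{lem:safe}
Fix the predictions $y$.
\begin{enumerate}
\item The schedule of an $R$-robust algorithm on the instance $p=y$ is $R$-safe.
\item If $R\ge2n/(n+m)$, then every $R$-safe schedule for $y$ is produced on the instance $p=y$ by an algorithm that satisfies $\ALG\le R\cdot\OPT(p)$ for all $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, fix $t$ and $\varepsilon>0$. Change the processing time of each job that is unfinished at time $t$ to $e_j(t)+\varepsilon$. The algorithm observes no difference until time $t$, so it pays at least $A(t)$. As $\varepsilon\to0$, the optimum tends to $\OPT(e(t))$.

For the second part, follow the schedule until the first time $t$ at which a prediction is refuted. This means that some job $j$ completes with less than $y_j$ units of work, or has received $y_j$ units without completing. Then run Round Robin on the remaining work $p-e(t)\ge0$. By~\eqref{eq:safe} and superadditivity,
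\[
\ALG\le A(t)+\frac{2n}{n+m}\OPT(p-e(t))\le R\big(\OPT(e(t))+\OPT(p-e(t))\big)\le R\cdot\OPT(p).
\]
If no prediction is refuted, then $p=y$, and~\eqref{eq:safe} for large $t$ gives the bound.
\end{proof}

\begin{lemma}\label{lem:layers}
Suppose that for each $\ell\le n$ there is an $R$-safe schedule for $\ell$ unit jobs of cost at most $C\cdot\Omega(\ell)$. Then every vector $y$ of $n$ predictions has an $R$-safe schedule of cost at most $C\cdot\OPT(y)$.
\end{lemma}
\begin{proof}
Let $y_0:=0$ and $\Delta_k:=y_k-y_{k-1}\ge0$. \emph{Layer} $k$ is the instance in which the jobs $k,\dots,n$ have length $1$ and the others have length $0$. Then $y$ is the sum of the layers with coefficients $\Delta_k$, and $\OPT(y)=\sum_k\Delta_k\,\Omega(n-k+1)$ by~\eqref{eq:opt}.

Take the given schedule for layer $k$, and name its jobs so that they complete in the order $k,\dots,n$. Denote its work vector and accumulated cost by $e^k$ and $A^k$. Cut this schedule at its completion times. For $i\ge k$, let \emph{piece} $(k,i)$ be the possibly empty part that ends with the completion of job $i$. Stretch each piece $(k,i)$ in time by the factor $\Delta_k$, keeping its rates. Execute all pieces in order of increasing $i$, and for equal $i$ in order of increasing $k$.

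Job $j$ receives $\sum_{k\le j}\Delta_k=y_j$ units of work in total. During a piece $(k,i)$ of positive length, every job $j<i$ is complete in all of its layers, and every job $j\ge i$ is incomplete in layer $k$. Hence the unfinished jobs are exactly $i,\dots,n$, both in the new schedule and in layer $k$. At any time $t$, each layer $k$ has been executed up to some time $t_k$ of its own schedule. We obtain $e(t)=\sum_k\Delta_ke^k(t_k)$ and
\[
A(t)=\sum_k\Delta_kA^k(t_k)\le R\sum_k\Delta_k\OPT(e^k(t_k))\le R\cdot\OPT(e(t)).
\]
So the new schedule is $R$-safe. For large $t$, the first equality shows that its cost is at most $C\sum_k\Delta_k\Omega(n-k+1)=C\cdot\OPT(y)$.
\end{proof}

\begin{remark}
In~\cite{Buld26}, the order of operations is held fixed while the instance moves to an extreme point. Here the order of completions is held fixed, and the schedule moves together with the instance. The pairs of an instance and a safe schedule can then be added and scaled, so it suffices to treat the extreme rays of the cone $0\le y_1\le\dots\le y_n$. These rays are the layers.
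\end{remark}

\section{Predicted Processing Times}\label{sec:sizes}
Section~\ref{sec:family} defines the algorithm, and Section~\ref{sec:comparison} states the main theorem. We prove it in Section~\ref{sec:exact} and turn to parallel machines in Section~\ref{sec:machines}.

\subsection{Algorithmic Family}\label{sec:family}
Let $R\ge1$, and let $\nu>0$ be a real number with $R\ge2\nu/(\nu+1)$. It will be the number of jobs per machine. Put
\[
L:=\nu+1,\qquad q:=\Big\lceil\frac{L}{R+1}\Big\rceil-1,\qquad a_k:=(R-2)L+(R+2)k,\qquad r_i:=\nu\prod_{k=1}^i\Big(1-\frac R{a_k}\Big).
\]
Thus $q$ is the largest integer with $(R+1)q<L$. The assumption on $R$ says that $a_0+2\ge0$. For $k\ge1$ we have $a_k-R=a_{k-1}+2\ge0$, so $a_k>0$ and $r_k\ge0$. We define
\begin{equation}\label{eq:cnu}
c_\nu(R):=R-\Big(R-1+\frac{(R+1)q}{L}\Big)\prod_{k=1}^q\Big(1-\frac R{a_k}\Big).
\end{equation}
Let $K:=R\nu L/2-\nu^2=\nu(a_0+2)/2$. Induction on $i$, using $a_ir_i=(a_{i-1}+2)r_{i-1}$, gives
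\begin{equation}\label{eq:rec}
\frac{a_ir_i}2=K+\sum_{k=1}^{i-1}r_k\qquad(i\ge1).
\end{equation}
For $q\ge1$, this and $a_q+L-q=(R-1)L+(R+1)q$ yield
\begin{equation}\label{eq:value}
\nu^2-\sum_{k=1}^{q-1}r_k-\frac{(L-q)r_q}2=c_\nu(R)\,\frac{\nu L}2 .
\end{equation}

\begin{definition}\label{def:layer}
The \emph{basic schedule} for $\ell$ unit jobs uses $\nu=\ell/m$. Divide the jobs into consecutive groups of $m$, of which the last may be smaller. In phase $i=1,\dots,q$, use all machines and constant rates to complete group $i$ and, at the same moment, bring the remaining work of every later job to $s_i:=r_i/(\nu-i)$. Afterwards, run the remaining groups one after another, each job at rate $1$.

The algorithm $R$-\textsc{LAYER} combines the basic schedules as in Lemma~\ref{lem:layers}. It follows the result until a prediction is refuted and then switches to Round Robin.
\end{definition}

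\subsection{Comparison of Bounds}\label{sec:comparison}
\begin{theorem}\label{thm:main}
Let $n\ge1$ and $R\ge2n/(n+1)$. For $n$ jobs on one machine, the smallest consistency of an $R$-robust algorithm is exactly
\[
c_n(R)=R-\Big(R-1+\frac{(R+1)q}{n+1}\Big)\prod_{k=1}^{q}\Big(1-\frac{R}{(R-2)(n+1)+(R+2)k}\Big),
\]
where $q=\lceil(n+1)/(R+1)\rceil-1$. It is attained by $R$-\textsc{LAYER}.
\end{theorem}

\begin{remark}
The theorem covers every $R$ for which an $R$-robust algorithm exists. At the two ends, $c_n(2n/(n+1))=2n/(n+1)$, and $c_n(R)=1$ for $R\ge n$. For $n=2$ and $R<2$, we get $c_2(R)=1+(2-R)/(6(R-1))$, which is the curve of~\cite{WZ20}. Table~\ref{tab:values} lists further values.
\end{remark}

\begin{table}[htb]
\centering
\caption{Optimal consistency for $n$ jobs and in the worst case over $n$, rounded to three decimals.}
\label{tab:values}
\begin{tabular}{c|ccc|c}
& $n=5$ & $n=10$ & $n=20$ & $c_\infty(R)$~\cite{BP26}\\
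\hline
$R=2$ & $1.250$ & $1.432$ & $1.581$ & $2.000$\\
$R=3$ & $1.061$ & $1.101$ & $1.127$ & $1.156$\\
$R=4$ & $1.019$ & $1.044$ & $1.059$ & $1.076$
\end{tabular}
\end{table}

\subsection{Exact Analysis of the Trade-off}\label{sec:exact}
We first compare layers of different sizes. The proof is a calculation and is given in Appendix~\ref{app:monotone}.

\begin{lemma}\label{lem:monotone}
For fixed $R$, the value $c_\nu(R)$ is at least $1$ and non-decreasing in $\nu$. For $R\ge2$, it tends to $c_\infty(R)$ as $\nu\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:upper}
Let $\nu=\ell/m$ and $R\ge\max\{1,2\nu/(\nu+1)\}$. The basic schedule for $\ell$ unit jobs is feasible and $R$-safe, and its cost is at most $c_\nu(R)\,\Omega(\ell)$.
\end{lemma}
\begin{proof}
Let $s_0:=1$ and $1\le i\le q$. Then $\nu-i>Ri-1\ge0$, so group $i$ is full and is not the last group. The inequality $(R+1)i<L$ is equivalent to $a_i<R(L-i)$. Hence $1-R/a_i<(\nu-i)/(\nu-i+1)$, which gives $0\le s_i\le s_{i-1}$. Phase $i$ has length
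\[
r_{i-1}-r_i=s_{i-1}+(\nu-i)(s_{i-1}-s_i)\ge s_{i-1},
\]
and no job receives more than $s_{i-1}$ units of work in it. So all rates are at most $1$.

Phase $i$ ends at time $\nu-r_i$. At this time,
\begin{align*}
A&=m\Big(\nu^2-\sum_{k=1}^{i-1}r_k-(L-i)r_i\Big),\\
\OPT(e)&=(1-s_i)\,\Omega(\ell)+s_i\,\Omega(im)\ge m\Big(\frac{\nu L}2-\frac{(L+i)r_i}2\Big).
\end{align*}
Since $R(L+i)/2-(L-i)=a_i/2$, Equation~\eqref{eq:rec} shows that $A\le R\cdot\OPT(e)$. Within a phase, $A(t)$ is affine and $\OPT(e(t))$ is concave. Thus~\eqref{eq:safe} holds until the end of phase $q$.

While a group $i>q$ of $m'$ jobs is running, $\OPT(e(t))$ grows at rate $m'i$. If $m'=m$, then $A$ grows at rate $m(L-i)\le Rmi$. If $m'<m$, then the group is the last one and $A$ grows at rate $m'$. In both cases,~\eqref{eq:safe} is preserved.

If $q=0$, the cost is $\Omega(\ell)$. Otherwise, let $\delta:=\Omega(\ell)-m\nu L/2\ge0$. The cost incurred after phase $q$ is $s_q\,\Omega(\ell-qm)=m(L-q)r_q/2+s_q\delta$. By~\eqref{eq:value}, the total cost is $c_\nu(R)\,m\nu L/2+s_q\delta$. This is at most $c_\nu(R)\,\Omega(\ell)$ because $s_q\le1\le c_\nu(R)$.
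\end{proof}

Next, we show that the basic schedule is optimal on one machine. As in~\cite{LCL26}, we use the threat of stopping the instance at each of the first few completions.

\begin{lemma}\label{lem:lower}
Let $m=1$ and $R\ge2n/(n+1)$. Every $R$-safe schedule for $n$ unit jobs has cost at least $c_n(R)\,n(n+1)/2$.
\end{lemma}
\begin{proof}
Let $\nu=n$. If $q=0$, then $c_n(R)=1$ and the claim is trivial, so let $q\ge1$. Number the jobs in order of completion, and let $\hat r_i$ be the total remaining work at time $C_i$. Then $C_i\ge n-\hat r_i$.

Sort the remaining amounts of work of the jobs $i+1,\dots,n$ at time $C_i$ as $\xi_1\le\dots\le\xi_{n-i}$, and put $g_i:=\sum_jj\,\xi_j$. Chebyshev's sum inequality gives $g_i\ge(L-i)\hat r_i/2$. We have
\[
A(C_i)\ge n^2-\sum_{k=1}^{i-1}\hat r_k-(L-i)\hat r_i,\qquad\OPT(e(C_i))=\frac{nL}2-i\,\hat r_i-g_i .
\]
Therefore~\eqref{eq:safe} implies
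\begin{equation}\label{eq:constraint}
R\,g_i\le K+\sum_{k=1}^{i-1}\hat r_k+\big(L-(R+1)i\big)\hat r_i .
\end{equation}
Inserting the lower bound on $g_i$ yields $a_i\hat r_i/2\le K+\sum_{k=1}^{i-1}\hat r_k$. By~\eqref{eq:rec} and induction, $\hat r_i\le r_i$ for all $i\le q$.

For $i=q$, all coefficients on the right of~\eqref{eq:constraint} are positive. Using~\eqref{eq:rec} again,
\[
R\,g_q\le\Big(\frac{a_q}2+L-(R+1)q\Big)r_q=R\,\frac{(L-q)r_q}2 .
\]
A job $j>q$ contributes to $\hat r_q,\dots,\hat r_{j-1}$ at most its remaining work at time $C_q$, and it contributes nothing to later terms. By the rearrangement inequality, $\sum_{k=q}^n\hat r_k\le g_q$. Hence
\[
\sum_kC_k\ge n^2-\sum_{k=1}^{q-1}r_k-\frac{(L-q)r_q}2,
\]
and~\eqref{eq:value} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:monotone} and~\ref{lem:upper}, the basic schedules satisfy the assumption of Lemma~\ref{lem:layers} with $C=c_n(R)$. By Lemma~\ref{lem:safe}, $R$-\textsc{LAYER} is therefore $R$-robust and $c_n(R)$-consistent. Conversely, any $R$-robust algorithm produces an $R$-safe schedule on $p=y=(1,\dots,1)$, and Lemma~\ref{lem:lower} applies to it.
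\end{proof}

\subsection{Identical Parallel Machines}\label{sec:machines}
\begin{theorem}\label{thm:machines}
For $n$ jobs on $m$ machines and $R\ge2n/(n+m)$, the algorithm $R$-\textsc{LAYER} is $R$-robust and $c_{n/m}(R)$-consistent. For every fixed $m$ and $R\ge2$, the smallest consistency that an $R$-robust algorithm can guarantee for all $n$ is exactly $c_\infty(R)$.
\end{theorem}
\begin{proof}
The upper bounds follow from Lemmas~\ref{lem:safe}, \ref{lem:layers}, \ref{lem:monotone}, and~\ref{lem:upper} as before.

For the lower bound, take an $R$-safe schedule for $n$ unit jobs on $m$ machines. Slowing it down by the factor $m$ gives a schedule on one machine. Let $A_1$ be the accumulated cost of the latter at some time, $e$ its work vector, and $E:=\sum_je_j\le n$. Let $\OPT_1$ and $\OPT_m$ denote the two optima. Since $m\lceil j/m\rceil\le j+m-1$,
\[
A_1\le R\,m\,\OPT_m(e)\le R\cdot\OPT_1(e)+R(m-1)E .
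\]
The $j$-th completion on one machine occurs no earlier than time $j$, so $A_1\ge\sum_j\min\{j,E\}\ge(n+1)E/2$. Hence, for any $R'>R$ and all sufficiently large $n$, the slowed schedule is $R'$-safe.

By Lemma~\ref{lem:lower} and $m\,\Omega(n)\le n(n+2m-1)/2$, the original schedule has a ratio of at least $c_n(R')(n+1)/(n+2m-1)$. Let $n\to\infty$ and then $R'\to R$.
\end{proof}

\section{Predicted Orders and Prediction Errors}\label{sec:order}
The algorithm $R$-\textsc{LAYER} gives up on the predictions after the slightest error. We now present a rule for one machine that keeps following them and uses only their order. Section~\ref{sec:guard} shows that it is optimal for every $n$. Section~\ref{sec:smooth} bounds its dependence on the error, and Section~\ref{sec:three} gives the matching lower bound.

We also allow known weights $w_j>0$ and the objective $\sum_jw_jC_j$. The \emph{height} of job $j$ at time $t$ is $e_j(t)/w_j$, so the job completes at height $p_j/w_j$. The predicted order now refers to these ratios. For a set $S$ of jobs, let
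\[
\Omega(S):=\frac12\Big(w(S)^2+\sum_{j\in S}w_j^2\Big),\qquad\eta(S):=\sum_{i<j,\ i\in S,\ j\notin S}w_iw_j .
\]
Let $S_h:=\{j:p_j/w_j>h\}$. By Smith's rule~\cite{Smi56} and the weighted definition of the error~\cite{LM22},
\begin{equation}\label{eq:weighted}
\OPT(p)=\int_0^\infty\Omega(S_h)\,dh,\qquad\eta=\sum_{i<j}(w_jp_i-w_ip_j)^+=\int_0^\infty\eta(S_h)\,dh .
\end{equation}
We put $A(t):=\sum_jw_j\min\{C_j,t\}$ and call $V(t):=R\cdot\OPT(e(t))-A(t)$ the \emph{slack}. An algorithm can compute the slack from what it has observed. We assume $R\ge2$, or $R\ge2n/(n+1)$ in the case of unit weights.

\subsection{An Optimal Rule for Every Number of Jobs}\label{sec:guard}
The \emph{head} is the first unfinished job in the predicted order. Let $w$ be its weight and $s$ its height. Our rule keeps all other unfinished jobs at a common height $x\le s$, the \emph{level}. Let $\mathcal U$ be the set of unfinished jobs and $U$ its weight. Let $F(h)$ be the weight of the finished jobs in $S_h$. If the machine is fully used, then~\eqref{eq:weighted}, applied to $e(t)$, gives $dV=g_{\rm head}\,ds+g_{\rm level}\,dx$ with
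\begin{align*}
g_{\rm head}&=R\,w\,(F(s)+w)-Uw,\\
g_{\rm level}&=R\big(F(x)(U-w)+\Omega(\mathcal U)-w^2\big)-U(U-w).
\end{align*}

\begin{definition}\label{def:guard}
The rule $R$-\textsc{GUARD} always uses the whole machine. If $V>0$ or $g_{\rm head}\ge0$, it processes only the head. Otherwise, it raises the head and the level together with $dx/ds=-g_{\rm head}/g_{\rm level}$, which keeps $V=0$. When the head completes, the next unfinished job becomes the head, starting at the current level.
\end{definition}

We have $g_{\rm head}+g_{\rm level}\ge R\,\Omega(\mathcal U)-U^2\ge0$. Thus $0<dx/ds\le1$ whenever the level rises, and the level never overtakes the head. The rates change only when a job completes, when $V$ reaches $0$, or when $s$ or $x$ reaches the height of a finished job. This happens finitely often, so the rule is well defined. It maintains $V\ge0$. At the end, $V=R\cdot\OPT-\ALG$, so the rule is $R$-robust.

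\begin{theorem}\label{thm:order}
For unit weights, $R\ge2n/(n+1)$, and $p_1\le\dots\le p_n$, the rule $R$-\textsc{GUARD} has cost at most $c_n(R)\cdot\OPT$. Hence Theorem~\ref{thm:main} also gives the exact trade-off for predicted orders.
\end{theorem}
\begin{proof}
We compare the rule with $R$-\textsc{LAYER} for $y=p$. Both schedules avoid idle time and complete the jobs in the order $1,\dots,n$. In both, the jobs $i+1,\dots,n$ have a common level until job $i$ completes. Let $x_i$ and $x_i^*$ be this level at the completion of job $i$ in $R$-\textsc{GUARD} and $R$-\textsc{LAYER}, respectively, and let $x_0=x_0^*=0$. Since $C_i=p_1+\dots+p_i+(n-i)x_i$, and likewise for $R$-\textsc{LAYER}, it suffices to prove $x_i\le x_i^*$ for all $i<n$.

Suppose that $i$ is the first index with $x_i>x_i^*$. Then $x_{i-1}\le x_{i-1}^*\le x_i^*$. So, while job $i$ is the head, $R$-\textsc{GUARD} raises the level through some value $x>x_i^*$. At that moment $V=0$, and job $i$ has a height $s\ge x>x_{i-1}^*$. Consider the moment at which job $i$ has height $s$ in $R$-\textsc{LAYER}. It lies between the completions of jobs $i-1$ and $i$, and the level at that moment is some $x'\le x_i^*<x$.

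We compare the two states. By the choice of $i$, the accumulated cost of $R$-\textsc{GUARD} exceeds that of $R$-\textsc{LAYER} by at most $(n-i+1)(n-i)(x-x')$. At each height between $x'$ and $x$, job $i$ lies above that height in both states, and $n-i$ additional jobs do so in $R$-\textsc{GUARD}. By~\eqref{eq:opt}, its value $\OPT(e)$ is larger by at least $(n-i)(n-i+3)(x-x')/2$. Since $R\ge2n/(n+1)$, we have $R(n-i+3)/2>n-i+1$. Thus the slack of $R$-\textsc{GUARD} is strictly larger than that of $R$-\textsc{LAYER}, which is non-negative. This contradicts $V=0$.
\end{proof}

\subsection{Exact Dependence on the Error}\label{sec:smooth}
\begin{theorem}\label{thm:smooth}
Suppose that all weights are $1$ and $R>2$, or that the weights are arbitrary and $R\ge4$. Then, on every instance, $R$-\textsc{GUARD} satisfies
\[
\ALG\le c_\infty(R)\cdot\OPT+\gamma(R)\,\eta,\qquad\text{where}\quad\gamma(R):=\frac{R-c_\infty(R)}{R-2}.
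\]
\end{theorem}

For example, robustness $4$ comes with $\ALG\le1.077\,\OPT+1.463\,\eta$. The time-sharing bound of~\cite{LM22} for the same robustness is $2\,\OPT+2\eta$.

The proof again reduces the instance to the sets $S_h$, which may now be ordered incorrectly. While the level rises, it moves slack from one height to another. We account for this with a multiplier. Let
\[
u^*:=\frac1{R+1},\qquad D(u):=\frac{R-2+(R+2)u}2,\qquad\mu(u):=\frac{R+1}R\left(\frac{D(u^*)}{D(\min\{u,u^*\})}\right)^{2/(R+2)} .
\]
On $[0,1]$, the function $\mu$ is convex, non-increasing, and larger than $1$. Since $D(u^*)=R^2/(2(R+1))$, we have $\mu(0)=\gamma(R)$. Put $\sigma:=1$ in the first case of the theorem and $\sigma:=0$ in the second.

Consider a set $S$ of jobs $j_1<\dots<j_N$ with weights $\omega_1,\dots,\omega_N$. Let $P_k:=\omega_1+\dots+\omega_k$ and $W:=P_N$. For $1\le k\le N$ and $z\ge0$, define
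\begin{gather*}
d_k:=W-P_{k-1}-RP_k,\qquad v_k(z):=\frac{P_{k-1}+\sigma}{W+\sigma+z},\\
f_k(z):=\begin{cases}\mu(v_k(z))\,(d_k+z)&\text{if }d_k+z>0,\\ d_k+z&\text{otherwise,}\end{cases}\\
G_k:=R\big(\Omega(S)-\Omega(\{j_1,\dots,j_k\})\big)-(W-P_{k-1})(W-P_k).
\end{gather*}
Note that $G_N=0$. The following inequality for a single layer is proved in Appendix~\ref{app:layer}.

\begin{lemma}\label{lem:onelayer}
In both cases of Theorem~\ref{thm:smooth}, for all $1\le i\le N$ and $z_1,\dots,z_i\ge0$,
\[
\mu(v_i(0))\,G_i-\sum_{k=1}^i\omega_kf_k(z_k)\ \ge\ \big(R-c_\infty(R)\big)\,\Omega(S)-\gamma(R)\sum_{k=1}^i\omega_kz_k .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
At time $t$, let
\[
v(t):=\frac{F(x)+\sigma}{F(x)+U+\sigma}.
\]
Put $M(t):=\mu(v(t))$ if the level is rising, and $M(t):=1$ otherwise. Then $1\le M(t)\le\mu(v(t))$ at all times. Since $dV=0$ whenever the level rises,
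\[
R\cdot\OPT-\ALG=\int M\,dV=\int M\,g_{\rm head}\,ds+\int M\,g_{\rm level}\,dx=\int_0^\infty\Theta(h)\,dh .
\]
Here $\Theta(h)$ is the sum of $Mg_{\rm head}$ over the moments at which a head passes height $h$, plus $Mg_{\rm level}$ at the moment, if any, at which the level passes $h$.

Fix a height $h$ with $S:=S_h\ne\emptyset$. We exclude the finitely many values that $s$ or $x$ takes at a change of rates or at a completion. Use the notation above for $S$. For some $i\ge1$, the jobs $j_1,\dots,j_i$ pass $h$ as heads, in this order. Either $i=N$, or the level passes $h$ while $j_i$ is the head and takes all remaining jobs of $S$ with it.

Consider the moment at which $j_k$ passes $h$ as the head. The finished jobs of $S$ are exactly $j_1,\dots,j_{k-1}$. Let $z_k$ be the weight of the unfinished jobs outside $S$. Then $U=W-P_{k-1}+z_k$ and $g_{\rm head}=-\omega_k(d_k+z_k)$. Since $x\le h$, we have $F(x)\ge P_{k-1}$, and thus $v(t)\ge v_k(z_k)$. Hence $1\le M\le\mu(v_k(z_k))$, which gives
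\[
Mg_{\rm head}\ge-\omega_kf_k(z_k).
\]
All jobs counted in $z_k$ come after $j_k$ in the predicted order, so $\sum_k\omega_kz_k\le\eta(S)$.

If the level passes $h$, then at that moment all unfinished jobs belong to $S$. Thus $F(x)=P_{i-1}$ and $U=W-P_{i-1}$, so $Mg_{\rm level}=\mu(v_i(0))\,G_i$. If the level never passes $h$, the same expression is $0$ because $i=N$. Lemma~\ref{lem:onelayer} now gives
\[
\Theta(h)\ge\big(R-c_\infty(R)\big)\,\Omega(S_h)-\gamma(R)\,\eta(S_h).
\]
If $S_h$ is empty, both sides vanish. Integrating over $h$ and using~\eqref{eq:weighted} proves the theorem.
\end{proof}

\subsection{A Lower Bound on the Smoothness}\label{sec:three}
Round Robin achieves $C=2$ with $\gamma=0$, so only the range $C<2$ is of interest.

\begin{theorem}\label{thm:three}
Let $1\le C<2$ and $\gamma\ge0$. There is an algorithm with $\ALG\le\min\{R\cdot\OPT,\ C\cdot\OPT+\gamma\eta\}$ on all instances with unit weights if and only if
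\[
R>2,\qquad C\ge c_\infty(R),\qquad\gamma\ge\frac{R-C}{R-2}.
\]
This holds for both kinds of predictions, and $R$-\textsc{GUARD} attains all of these triples. For $R\ge4$, the same statement holds with arbitrary weights.
\end{theorem}
\begin{proof}
Assume that the three conditions hold. Robustness and Theorem~\ref{thm:smooth} give
\[
R\cdot\OPT-\ALG\ge\big(R-c_\infty(R)\big)\Big(\OPT-\frac{\eta}{R-2}\Big)^+\ge(R-C)\Big(\OPT-\frac\eta{R-2}\Big),
\]
which implies the claimed guarantee.

For the converse, it suffices to consider unit weights and predicted processing times. Robustness for all $n$ requires $R\ge2$. Theorem~\ref{thm:main} and Lemma~\ref{lem:monotone} give $C\ge c_\infty(R)$. Since $c_\infty(2)=2$, it follows that $R>2$.

Run the algorithm on $p=y=(2,3,\dots,n+1)$, and let $e:=e(1)$. No job has completed by time $1$. For $\varepsilon>0$, the algorithm therefore pays at least $n$ on the instance with $p_j=e_j+\varepsilon$ and the same predictions. As $\varepsilon\to0$, the error of this instance tends to at most
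\[
\sum_{i<j}|e_i-e_j|=(n+1)\sum_je_j-2\,\OPT(e)\le n+1-2\,\OPT(e).
\]
With $\tau_n:=\OPT(e)/n$, the two guarantees give
\[
\frac1R\le\tau_n\le\frac{n+1}{2n},\qquad1\le C\tau_n+\gamma\Big(\frac{n+1}n-2\tau_n\Big).
\]
A limit point $\tau\in[1/R,1/2]$ of this sequence satisfies $1\le C\tau+\gamma(1-2\tau)$. Since $C<2$, we have $\tau<1/2$, and $(1-C\tau)/(1-2\tau)$ is increasing in $\tau$. Hence $\gamma\ge(1-C/R)/(1-2/R)=(R-C)/(R-2)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We reduced non-clairvoyant scheduling with predictions to equal jobs and obtained the exact deterministic trade-off between consistency and robustness for every number of jobs. The optimal rule follows the predicted order and shares the machine only when its slack is used up. In the worst case over $n$, it is also optimally smooth.

Several questions remain. For weighted jobs, our proof needs $R\ge4$, and we do not know the trade-off for $2<R<4$. Our lower bounds for the smoothness and for $m\ge2$ machines hold in the worst case over $n$, and we have not determined these quantities for each fixed $n$. Finally, our results do not address the exact trade-off for randomized algorithms, a question raised in~\cite{BP26}.

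\paragraph*{Declaration on AI Usage}
This paper, including its proofs, was produced by the AI model Claude. The proofs have not been machine-checked, and none of them relies on numerical computation.

\appendix
\section{Monotonicity and Limit of $c_\nu(R)$}\label{app:monotone}
\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
For an integer $q\ge0$, write
\[
H_q(L):=\Big(R-1+\frac{(R+1)q}L\Big)\prod_{k=1}^q\Big(1-\frac R{a_k}\Big).
\]
Then $c_\nu(R)=R-H_q(L)$ for $(R+1)q<L\le(R+1)(q+1)$, and $H_0=R-1$. At $L=(R+1)q$ with $q\ge1$, we have $a_q=R^2q$. The identity $R(1-1/(Rq))=R-1+(q-1)/q$ then shows that $H_q(L)=H_{q-1}(L)$. So $c_\nu(R)$ is continuous in $\nu$ and equals $1$ for $\nu\le R$. It remains to show that $H_q$ is non-increasing on its interval for each $q\ge1$.

If $R\le2$, all factors of $H_q$ are non-negative and non-increasing in $L$. Let $R>2$. Then
\[
\frac{d}{dL}\ln H_q=-\frac{(R+1)q}{L\big((R-1)L+(R+1)q\big)}+\sum_{k=1}^q\frac{R(R-2)}{a_k(a_{k-1}+2)} .
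\]
Since $a_k(a_{k-1}+2)\ge(a_k+1)(a_{k-1}+1)$, telescoping bounds the sum by
\[
\frac{R(R-2)\,q}{(a_0+1)(a_q+1)} .
\]
As $a_0=(R-2)L$, the derivative is therefore non-positive provided that
\[
a_0\,R\big((R-1)L+(R+1)q\big)\le(R+1)(a_0+1)(a_q+1).
\]
This holds because $a_0(a_q+2)\le(a_0+1)(a_q+1)$ and
\[
R\big((R-1)L+(R+1)q\big)=(R+1)a_q+2\big(L-(R+1)q\big)\le(R+1)(a_q+2).
\]

As $L\to\infty$, we have $q/L\to1/(R+1)$, so the first factor of $H_q$ tends to $R$. For $R>2$, the logarithm of the product is $-\sum_{k=1}^qR/a_k+O(1/L)$. This tends to
\[
-\int_0^{1/(R+1)}\frac{R\,du}{R-2+(R+2)u}=\frac R{R+2}\ln\frac{(R-2)(R+1)}{R^2}.
\]
For $R=2$, the product is $\prod_{k=1}^q(1-1/(2k))$, which tends to $0$. In both cases, the limit is~\eqref{eq:cinf}.
\end{proof}

\section{The Inequality for a Single Layer}\label{app:layer}
\begin{proof}[Proof of Lemma~\ref{lem:onelayer}]
Write $\gamma=\gamma(R)=\mu(0)$ and $\kappa:=(R-c_\infty(R))/2=\mu(0)D(0)$. By Lemma~\ref{lem:monotone}, $\kappa\le(R-1)/2$.

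\medskip\noindent\emph{Reduction to $z_k=0$.}
The function $f_k$ is continuous and piecewise smooth. Where $d_k+z<0$, its derivative is $1\le\gamma$. Where $d_k+z>0$, its derivative is, with $v=v_k(z)$,
\[
\mu(v)+v\,|\mu'(v)|\,\frac{d_k+z}{W+\sigma+z}\le\mu(v)+v\,|\mu'(v)|\le\mu(0)=\gamma .
\]
The last step uses the convexity of $\mu$. Thus $f_k(z)\le f_k(0)+\gamma z$, and it remains to prove
\begin{equation}\label{eq:clean}
\mu(v_i(0))\,G_i-\sum_{k=1}^i\omega_kf_k(0)\ge2\kappa\,\Omega(S).
\end{equation}

\medskip\noindent\emph{A potential function.}
For $u\in[0,1]$, let
\[
b(u):=1-(R+1)u,\qquad\psi(u):=\kappa+\frac R2\int_0^u\mu(v)\,dv,\qquad\Psi(u):=(1-u)\psi(u).
\]
The function $\psi$ is concave. We claim that
\begin{equation}\label{eq:facts}
\psi(u)\le\mu(u)D(u)\qquad\text{and}\qquad\Psi'(u)=b(u)+(\mu(u)-1)\,b(u)^+ .
\end{equation}
On $[0,u^*)$, we have $\mu'=-\mu/D$, so $(\mu D)'=R\mu/2$ and $\psi=\mu D$. It follows that $\Psi'=\mu\cdot(R(1-u)/2-D)=\mu b$ on this interval. On $[u^*,1]$, we have $\mu=(R+1)/R$ and $\psi(u^*)=R/2$. Hence $\psi(u)=(R-1+(R+1)u)/2$, which gives $\Psi'=b$. On the latter interval, $\mu D$ also grows faster than $\psi$. This proves~\eqref{eq:facts}.

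\medskip\noindent\emph{Unit weights.}
Let $u_k:=k/(N+1)$, so that $v_k(0)=u_k$. We have $d_k=(N+1)\,b(u_k)$, and therefore
\[
f_k(0)=(N+1)\Psi'(u_k),\qquad G_i=(N+1)(N-i)D(u_i),\qquad2\,\Omega(S)=N(N+1).
\]
By~\eqref{eq:facts}, it suffices to show that
\[
T_i:=(N-i)\psi(u_i)-\sum_{k=1}^i\Psi'(u_k)\ge N\kappa .
\]
We have $T_0=N\kappa$. By the concavity of $\psi$,
\begin{align*}
T_i-T_{i-1}&=(N+1-i)\big(\psi(u_i)-\psi(u_{i-1})\big)-\psi(u_i)-\Psi'(u_i)\\
&\ge(1-u_i)\psi'(u_i)-\psi(u_i)-\Psi'(u_i)=0 .
\end{align*}

\medskip\noindent\emph{Arbitrary weights and $R\ge4$.}
Since $\sigma=0$, both sides of~\eqref{eq:clean} are homogeneous of degree $2$ in the weights. So we may assume $W=1$, and then $v_k(0)=P_{k-1}$. We first show that
\begin{equation}\label{eq:step}
\omega_kf_k(0)\le\Psi(P_k)-\Psi(P_{k-1})-\kappa\,\omega_k^2 .
\end{equation}
Write $u=P_{k-1}$, $\omega=\omega_k$, and $d=d_k=b(u)-R\omega$. Then
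\[
\int_0^\omega b(u+\xi)\,d\xi=\omega d+\frac{R-1}2\,\omega^2 .
\]
If $d\le0$, then~\eqref{eq:step} follows from $\Psi'\ge b$ and $\kappa\le(R-1)/2$.

If $d>0$, then $u<u^*$. By~\eqref{eq:facts} and the convexity of $\mu$,
\[
\Psi'(u+\xi)\ge\mu(u)\,b(u+\xi)-\xi\,|\mu'(u)|\,b(u)\qquad(0\le\xi\le\omega).
\]
Integrating and using $|\mu'|=\mu/D$ gives
\[
\Psi(u+\omega)-\Psi(u)\ge\mu(u)\,\omega d+\frac{\omega^2}2\,\mu(u)\Big(R-1-\frac{b(u)}{D(u)}\Big).
\]
Let $\alpha:=D(0)=(R-2)/2$. Since $R\ge4$, we have $D(u)\ge\alpha\ge1$. Thus $b(u)/D(u)\le b(u)\le1-2u$, and the term in parentheses is at least $2(\alpha+u)$. Bernoulli's inequality gives $(D(u)/\alpha)^{2/(R+2)}\le1+u/\alpha$, that is, $\mu(u)\ge\gamma\alpha/(\alpha+u)=\kappa/(\alpha+u)$. Together, these bounds prove~\eqref{eq:step}.

Finally, expanding the definition of $G_i$ gives
\[
G_i=(1-P_i)\Big(D(P_{i-1})+\frac R2\,\omega_i\Big)+\frac R2\sum_{k>i}\omega_k^2 .
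\]
By~\eqref{eq:facts} and the concavity of $\psi$,
\[
\mu(P_{i-1})\Big(D(P_{i-1})+\frac R2\,\omega_i\Big)\ge\psi(P_{i-1})+\omega_i\,\psi'(P_{i-1})\ge\psi(P_i).
\]
As $R\mu/2\ge\kappa$, we obtain $\mu(P_{i-1})\,G_i\ge\Psi(P_i)+\kappa\sum_{k>i}\omega_k^2$. Subtracting~\eqref{eq:step} for $k=1,\dots,i$ shows that the left side of~\eqref{eq:clean} is at least
\[
\Psi(0)+\kappa\sum_{k=1}^N\omega_k^2=\kappa\Big(1+\sum_{k=1}^N\omega_k^2\Big)=2\kappa\,\Omega(S).\qedhere
\]
\end{proof}
\end{document}
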